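\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{explication}[theorem]{Explication}
\newtheorem{example}[theorem]{Example}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\proto}{\nrightarrow}
\newcommand{\To}{\Rightarrow}
\newcommand{\D}{\mathbb{D}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Loose}{\mathbb{L}\mathsf{oose}}
\newcommand{\Span}{\mathbb{S}\mathsf{pan}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\yo}{\mathsf{y}}
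\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Cell}{Cell}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Yoneda theory for models of double theories;\\
Or, why the presheaves are the instances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carlson and Patterson proposed certain modules, called instances, as the
copresheaves on a model of a double theory. We prove that this choice is forced.
Exactly one class of modules is stable under change of theory, contains the
representable and the pseudonatural modules, and forms a double category over
every theory. Its members out of the terminal model are the instances, and it is
classified by a free cocompletion which exists for every theory. If closure under
products is required in place of the representables, there are exactly three
maximal classes. For a fixed theory, we show that \emph{all} modules are
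classified by presheaf models if and only if right lifts exist, and that these
models are free cocompletions if and only if all modules compose. Finally, we
answer two questions of Carlson and Patterson about initial morphisms. In both
the simple and the cartesian doctrine, these are the morphisms whose collage is
an initial functor, and this condition is strictly weaker than Riehl and
Verity's.
\end{abstract}

\tableofcontents

\section{Introduction}

Par\'e \cite{Par11} identified the lax double functors $X:\D\to\Span$ as the
copresheaves on a double category, and Lambert and Patterson \cite{LP24} took
them as the \emph{models} of a \emph{double theory} $\D$. Categories are the
models of the terminal theory. Profunctors and monads are models of other simple
theories, while monoidal categories and multicategories are models of cartesian
ones. To do category theory with the models of an arbitrary theory, one needs
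presheaves on a model, a Yoneda embedding and a calculus of profunctors.

The obvious profunctors are Par\'e's \emph{modules}, but these need not compose.
The obvious copresheaves on $X$ are the modules $I\proto X$ out of the terminal
model, but Carlson and Patterson \cite{CP25} found that these carry unwanted
data. They kept only the \emph{instances}, on which $I$ acts trivially, and
supported this definition with examples and a Grothendieck construction. It
remains to be seen whether some other choice would do as well, and whether either
instances or modules have a Yoneda theory.

We address these questions first for all theories at once and then for one theory
at a time. For all theories at once, we find that there is no freedom. Under mild
hypotheses there is a single way to assemble modules into double categories
naturally in $\D$. It has Yoneda embeddings and free cocompletions, and its
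copresheaves are the instances. For a fixed theory one may hope to classify every
module. We prove that doing so by free cocompletions is equivalent to composing
modules, the problem studied by Par\'e in \cite{Par13}.

\subsection*{Historical background}

Modules between lax functors of bicategories were introduced by Cockett,
Koslowski, Seely and Wood \cite{CKSW03}, who also turned lax transformations into
modules. Their modules compose when the domain is small and the codomain is
locally cocomplete. Tight arrows introduce an obstruction, since a cell out of a
loose composite need not be a composite of cells. Par\'e \cite{Par13} showed that
modules compose under a factorization hypothesis on cells. Arkor \cite{Ark26}
described Par\'e's virtual double category by means of exponentials, and Thompson
and Carlson \cite{TC26} extended Par\'e's sufficient condition to exponentiable
virtual domains. These results restrict the theory. Our first theorem allows
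every theory and determines how the modules must be restricted.

\subsection*{Motivation from software}

A system such as CatColab, described in \cite{CP25}, supports many theories, so
constructions that work uniformly in the theory are of particular use to it.
CatColab also presents instances by morphisms of models, and initial morphisms
are the changes of presentation that leave the instance unchanged. We describe
these in terms of ordinary categories, and we show that no algorithm recognizes
them for all finite theories.

\subsection*{Related work}

Presheaf objects go back to Street and Walters \cite{SW78}. We use their form for
virtual double categories, due to Koudenburg \cite{Kou24} and to Arkor and
McDermott \cite{AM26}. The relations between presheaf objects, lifts and free
cocompletions that we use in Section~\ref{sec:fixed} belong to that general
theory. What we add is the construction of presheaf objects for models, with
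exact conditions for their existence. For indexed categories such a construction
is classical \cite{Str80}. That loose transformations compose is also classical,
as is the limit--colimit formula of Section~\ref{sec:levelwise}. Patterson
\cite[Theorem B.2]{Pat26} shows that the comprehensive factorization
\cite{SW73} restricts to categories with finite products;
Theorem~\ref{thm:initial} is a counterpart for all cartesian double theories.

We leave two matters open. Our cocompletions of a cartesian model are in general
only simple models, so we do not construct Day convolution. Also, the exact
conditions of Section~\ref{sec:fixed} refer to modules; the conditions that we
state in terms of $\D$ alone are only sufficient.

\subsection*{Contents of the paper}

Section~\ref{sec:background} recalls the definitions in terms of elements.

Section~\ref{sec:uniform} contains the classification
(Theorem~\ref{thm:classification}). The proof uses a theory with four objects,
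over which composability forces a pushout-product of two functions to be a
bijection. The three ways in which this can happen give the three maximal
classes. In Section~\ref{sec:levelwise} we construct the free cocompletion that
classifies the class containing the instances (Theorem~\ref{thm:levelwise}).

Section~\ref{sec:fixed} determines when all modules over a fixed theory are
classified (Theorems~\ref{thm:presheaf} and~\ref{thm:cocompletion}), with one
verification deferred to Appendix~\ref{app:presheaf}. Section~\ref{sec:initial}
treats initial morphisms.

\section{Background: models and modules in elements}\label{sec:background}

A \define{double theory} is a small strict double category. It is regarded as
simple unless we call it cartesian. We write $\odot$ and $\id$ for loose
composites and identities, and $\cdot$ and $1$ for tight ones, composing in
diagrammatic order. A cell $\alpha:m\To p$ has top $m$, bottom $p$ and a pair
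$(f,g)$ of tight \define{sides}. Each statement has a \define{mirror image},
obtained by reversing loose arrows. We take the following definitions from
\cite{Par11,LP24,CP25}, writing spans as families of sets.

\begin{explication}[Model]
A model $X$ has a set $Xa$ of \define{objects} for each object $a$ of $\D$. For
$m:a\proto b$, $x\in Xa$ and $x'\in Xb$, it has a set $X(m)(x,x')$ of
\define{heteromorphisms}. Tight arrows act functorially on objects, and cells act
functorially on heteromorphisms: a cell $\alpha:m\To p$ with sides $(f,g)$ sends
$h\in X(m)(x,x')$ to $\alpha_*h\in X(p)(f_*x,g_*x')$. Consecutive heteromorphisms
$h$ over $m$ and $k$ over $n$ have a composite $hk$ over $m\odot n$. Composition
is associative, with identities $1_x$ over $\id_a$. Writing $f_*$ also for
$(\id_f)_*$, we require $f_*1_x=1_{f_*x}$ and
\begin{equation}\label{eq:interchange}
(\alpha\odot\beta)_*(hk)=(\alpha_*h)(\beta_*k).
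\end{equation}
A \define{morphism} of models preserves all this structure strictly. It is
\define{fully faithful} if it is bijective on each set $X(m)(x,x')$.
\end{explication}

Thus $X(\id_a)$ makes $Xa$ a category $X_a$, and each $X(m)$ is a profunctor. We
write $\otimes$ for composition of profunctors, and $I$ for the terminal model.
We fix universes $\mathcal U\in\mathcal V$. The sets $X(m)(x,x')$ and the values
of modules are $\mathcal U$-small, and the sets $Xa$ lie in $\mathcal V$. A model
is \define{small} if the $Xa$ are $\mathcal U$-small too.

\begin{explication}[Modules and multicells]
A \define{module} $M:X\proto Y$ has sets $M(m)(x,y)$ for $m:a\proto b$, $x\in Xa$
and $y\in Yb$. Cells act functorially on these sets. Heteromorphisms of $X$ act
on the left and those of $Y$ on the right. The two actions commute, are
associative and unital, and satisfy \eqref{eq:interchange}. We write $M_a$ for
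the profunctor $M(\id_a)$.

A \define{multicell} $\theta:(M_1,\dots,M_r)\To Q$, or globular multimodulation,
sends consecutive elements $u_i\in M_i(m_i)(x_{i-1},x_i)$ to an element of
$Q(m_1\odot\dots\odot m_r)(x_0,x_r)$. It must be natural, balanced and
equivariant:
\begin{gather*}
\theta(\alpha_{1*}u_1,\dots,\alpha_{r*}u_r)
 =(\alpha_1\odot\dots\odot\alpha_r)_*\theta(u_1,\dots,u_r),\\
\theta(\dots,u_ih,u_{i+1},\dots)=\theta(\dots,u_i,hu_{i+1},\dots),\\
\theta(hu_1,\dots)=h\,\theta(u_1,\dots),\qquad
\theta(\dots,u_rh)=\theta(\dots,u_r)\,h.
\end{gather*}
We write $\Cell(M_1,\dots,M_r;Q)$ for the set of these, always with $r\ge1$.
\end{explication}

A module can be restricted along morphisms $\phi,\psi$ to a module
$M(\phi,\psi)$. Each model $Y$ is a module $Y\proto Y$, its \define{hom module}.
A morphism $\phi:X\to Y$ therefore has a \define{companion} $Y(\phi,1)$ and a
\define{conjoint} $Y(1,\phi)$. Conjoints are the \define{representable} modules.

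\begin{definition}[Composites]
A multicell $(M,N)\To W$ is \define{universal in the context} $(\vec K,\vec L)$,
a pair of chains of modules, if for every $Q$ it induces a bijection
\[
\Cell(\vec K,W,\vec L;Q)\to\Cell(\vec K,M,N,\vec L;Q).
\]
It is a \define{weak composite} if it is universal in the empty context, and a
\define{composite}, written $W=M\odot N$, if it is universal in every context.
\end{definition}

We use three standard facts and their mirror images.
\begin{itemize}
\item[(F1)] Inserting a hom module in a chain does not change the multicells out
of it. The action $(M,Y(1,\phi))\To M(1,\phi)$ is a composite, and
$\Cell(\vec M,Y(\phi,1);Q)\cong\Cell(\vec M;Q(1,\phi))$. These facts hold in any
virtual equipment \cite[Section 7]{CS10}.
\item[(F2)] Modules between small models have weak composites, presented by
generators and relations.
\item[(F3)] Every module $Q:X\proto Z$ is a restriction of a hom module. Take the
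model with objects $Xa+Za$ and with the elements of $X$, $Q$ and $Z$ as
heteromorphisms.
\end{itemize}

\begin{explication}[Lax transformation]
A \define{lax transformation} $\phi:X\to A$ maps objects and heteromorphisms,
preserving composites and identities. It also has arrows
$\phi_f(x):f_*\phi x\to\phi(f_*x)$ in $A_{a'}$, for $f:a\to a'$, such that
$\phi_1(x)=1$ and
\[
\phi_{f\cdot g}(x)=g_*(\phi_f(x))\,\phi_g(f_*x),\qquad
\alpha_*(\phi h)\,\phi_g(x')=\phi_f(x)\,\phi(\alpha_*h).
\]
A \define{modulation} $\phi\to\psi$ is a family $\mu_x:\phi x\to\psi x$ with
$\mu_x\,\psi(h)=\phi(h)\,\mu_{x'}$ and
$\phi_f(x)\,\mu_{f_*x}=f_*(\mu_x)\,\psi_f(x)$.
\end{explication}

An \define{instance} of $Y$ is a module $I\proto Y$ whose left actions are
identities. We allow them to be bijections, which gives an equivalent category.
The \define{collage} $\kappa Y$ is the category with the same objects as $Y$,
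generated by arrows $[f]:y\to f_*y$ for tight arrows $f$ and $[h]:y\to y'$ for
heteromorphisms $h$. Its relations say that both brackets preserve composites and
identities, and that $[h][g]=[f][\alpha_*h]$ for a cell $\alpha$ with sides
$(f,g)$.

\section{Modules that compose in every theory}\label{sec:uniform}

All models in this section are small.

\begin{definition}[Induced modules]
For a module $M:X\proto Y$ and a loose arrow $m:a\proto b$, the actions give maps
\[
X(m)\otimes M_b\xrightarrow{\ \lambda_m\ }M(m)
\xleftarrow{\ \rho_m\ }M_a\otimes Y(m).
\]
We call $M$ \define{left-induced} if every $\lambda_m$ is bijective and
\define{right-induced} if every $\rho_m$ is bijective. We call it
\define{pseudonatural} if it is both, and \define{bi-generated} if all the
$\lambda_m$ and $\rho_m$ are surjective.
\end{definition}

A left-induced module is determined by the profunctors $M_a$, the tight actions
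on them, and the maps $M_a\otimes Y(m)\to X(m)\otimes M_b$. It is thus a lax
loose transformation between $X$ and $Y$, viewed as functors valued in
profunctors; compare \cite{CKSW03} and \cite[Appendix A]{CP25}.

\begin{example}[Representables and instances]\label{ex:instances}
Conjoints are left-induced, companions are right-induced, and hom modules are
pseudonatural. A module $H:I\proto Y$ is left-induced when all the left actions
$H(\id_b)\to H(m)$ are bijective. By associativity, all the left actions
$H(n)\to H(m\odot n)$ are then bijective. So the left-induced modules out of $I$
are exactly the instances.
\end{example}

\subsection{Composites of induced modules}

Let $M:X\proto Y$ and $N:Y\proto Z$ be modules and let $p:a\proto c$. Define
$C(p)(x,z)$ to be the set of pairs $u\in M(m)(x,y)$, $v\in N(n)(y,z)$ with
$m\odot n=p$, modulo the relations $[uk,v]=[u,kv]$. Both $X$ and $Z$ act on $C$,
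but there is no evident action of cells. Cells do act on the pushout $C'(p)$ of
\begin{equation}\label{eq:pushout}
M_a\otimes N(p)\longleftarrow M_a\otimes Y(p)\otimes N_c
\longrightarrow M(p)\otimes N_c,
\end{equation}
since they act on this span. There is a comparison map $C'(p)\to C(p)$.

\begin{proposition}[Existence of composites]\label{prop:composites}
Suppose that (i) $N$ is left-induced, or (ii) $M$ is right-induced, or (iii) both
are bi-generated. Then $C'\cong C$, and $C$ underlies a composite $M\odot N$. The
left-induced, the right-induced and the bi-generated modules are each closed
under composites.
\end{proposition}

\begin{proof}
Case (ii) is the mirror image of (i). In cases (i) and (iii), any $v\in N(n)$ can
be written $kv_0$ with $v_0\in N_c$. Put $r(u,v)=uk\otimes v_0\in C'(m\odot n)$.
In case (i) this is well defined because $k\otimes v_0$ is unique. In case (iii),
write $u=u_0k'$ with $u_0\in M_a$. Then $uk\otimes v_0=u_0\otimes k'v$ in the
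pushout, and the right side does not depend on $k$ or $v_0$. Clearly
$r(uk',v)=r(u,k'v)$, and $r$ is inverse to the comparison map.

Cells therefore act functorially on $C$, by
$\alpha_*[u,v_0]=[\alpha_*u,g_*v_0]$, where $g$ is the right side of $\alpha$. If
$v=kv_0$ and $\beta$ has right side $g$, then
\[
(\alpha\odot\beta)_*[u,v]=[(\alpha_*u)(\beta_*k),g_*v_0]=[\alpha_*u,\beta_*v].
\]
Every element of $C$ has the form $[u,v_0]$, and a cell $\alpha$ acts on it as
the pair $(\alpha,\id_g)$ does. Hence \eqref{eq:interchange} for $C$ follows from
\eqref{eq:interchange} for $M$ and $N$. So $C$ is a module and $[-,-]$ is a
multicell. A multicell out of $(\vec K,M,N,\vec L)$ descends uniquely to a
balanced, equivariant family of functions on $(\vec K,C,\vec L)$. That family is
natural, again because $\alpha$ acts on $[u,v_0]$ as $(\alpha,\id_g)$. Thus $C$
is a composite.

In case (i) the left leg of \eqref{eq:pushout} is invertible, so
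\begin{equation}\label{eq:formula}
(M\odot N)(p)\cong M(p)\otimes N_c.
\end{equation}
If $M$ is also left-induced, this is $X(p)\otimes(M\odot N)_c$. In case (iii),
writing $u=hu_0$ with $u_0\in M_c$ gives $[u,v_0]=h[u_0,v_0]$, so the maps
$\lambda$ of $C$ are surjective. The maps $\rho$ are surjective by symmetry.
\end{proof}

Since $\otimes$ commutes with finite products of profunctors, \eqref{eq:formula}
also shows that cartesian left-induced modules are closed under composites.

\subsection{A test theory}

Restriction along a strict double functor $e:\D'\to\D$ is written $e^*$. Let
$\Loose$ be the theory of a single loose arrow $\ell:0\proto1$.

\begin{construction}[The test theory]\label{cons:test}
The theory $\GG$ has objects $a,b,c,c'$. Apart from identities, it has loose
arrows $m:a\proto b$, $n:b\proto c$, $m\odot n$ and $p:a\proto c'$, one tight
arrow $g:c\to c'$, and one cell
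\[
\gamma:m\odot n\To p\qquad\text{with sides }(1_a,g).
\]
Define $e_1,e_2:\GG\to\Loose$ as follows. The functor $e_1$ sends $m$ to $\ell$
and $n$ to $\id_1$, and $e_2$ sends $m$ to $\id_0$ and $n$ to $\ell$. Both send
$p$ to $\ell$, and $g$ and $\gamma$ to identities.

Any two modules $M:X\proto Y$ and $N:Y'\proto Z$ over $\Loose$ give composable
modules
\[
M^\sharp=e_1^*M\times e_2^*Y',\qquad N^\sharp=e_1^*Y\times e_2^*N
\]
over $\GG$. Let $i$ be the inclusion of the full submodel of the target of
$N^\sharp$ obtained by deleting the objects over $c$, and let $J$ be the conjoint
of $i$. The module $J$ is pseudonatural, since $i$ is the identity away from $c$
and the only loose arrow out of $c$ is $\id_c$.
\end{construction}

\begin{lemma}[The pushout-product test]\label{lem:test}
Suppose that some multicell $[-,-]:(M^\sharp,N^\sharp)\To W$ is universal in the
empty context and in the context consisting of $J$ on the right. If one of the
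maps $\rho=\rho_\ell$ of $M$ and $\lambda=\lambda_\ell$ of $N$ is not surjective,
then the other is bijective.
\end{lemma}

\begin{proof}
By (F1) and the hypothesis,
\[
\Cell(W(1,i);Q)\cong\Cell(W,J;Q)\cong\Cell(M^\sharp,N^\sharp,J;Q)
\cong\Cell(M^\sharp,N^\sharp(1,i);Q).
\]
So $W(1,i)$ is the weak composite of $M^\sharp$ and $N^\sharp(1,i)$. A module
whose target has no objects over $c$ has no elements on which $\gamma$ or $\id_g$
could act, and naturality of multicells into it is vacuous. This weak composite
is therefore given by the sets $C$ above. The only factorizations of $p$ are the
two trivial ones, so $W(p)$ is the pushout \eqref{eq:pushout}. With
$A=M_0\otimes Y(\ell)$ and $B=Y'(\ell)\otimes N_1$, this says that
\[
W(p)\cong\bigl(A\times N(\ell)\bigr)\amalg_{A\times B}
\bigl(M(\ell)\times B\bigr).
\]

The actions give a multicell $(M^\sharp,N^\sharp)\To e_1^*M\times e_2^*N$, and so
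a map $q$ out of $W$. Its component $q_p:W(p)\to M(\ell)\times N(\ell)$ is the
pushout-product of $\rho$ and $\lambda$. Define
\[
s(u,v)=\gamma_*[(u,1),(1,v)],
\]
where $(u,1)\in M^\sharp(m)$ and $(1,v)\in N^\sharp(n)$. Since $\gamma$ acts as
the identity on $e_1^*M\times e_2^*N$, we have $q_p(s(u,v))=(u,v)$.

We claim that $s$ is surjective. If $u=u_0k$, then
$[(u,1),(1,v)]=[(u_0,1),(k,v)]$, and $\gamma=1_{\id_a}\odot\gamma$ sends this to
the element $(u_0\otimes k,v)$ of $A\times N(\ell)$. If $v=k'v_0$, then
$[(u,1),(1,v)]=[(u,k'),(1,v_0)]$, and $\gamma=\gamma\odot\id_g$ sends this to the
element $(u,k'\otimes v_0)$ of $M(\ell)\times B$. This proves the claim, so $q_p$
is a bijection.

The fibre of $q_p$ over $(u,v)$ is the pushout of the projections
$A_u\leftarrow A_u\times B_v\to B_v$, where $A_u$ and $B_v$ are the fibres of
$\rho$ and $\lambda$. If some $A_u$ is empty, every $B_v$ must therefore be a
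singleton, and symmetrically.
\end{proof}

\subsection{The classification}

\begin{definition}[Uniform calculus]
A \define{uniform calculus} $\MM$ assigns to each simple theory $\D$ a class
$\MM_\D$ of modules, closed under isomorphism and containing the hom modules,
such that:
\begin{enumerate}
\item if $M\in\MM_\D$ and $e:\D'\to\D$, then $e^*M\in\MM_{\D'}$;
\item composable $M,N\in\MM_\D$ admit a multicell $(M,N)\To W$, with
$W\in\MM_\D$, which is universal in all contexts drawn from $\MM_\D$.
\end{enumerate}
\end{definition}

By (F3), it makes no difference in (2) whether we test against all modules $Q$ or
only against restrictions of members of $\MM_\D$. Condition (2) thus says exactly
that the full virtual double subcategory on $\MM_\D$ is a double category
\cite[Section 5]{CS10}.

\begin{lemma}[Decomposition of left-induced modules]\label{lem:tabulator}
Every left-induced module is a composite of a conjoint and a pseudonatural
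module.
\end{lemma}

\begin{proof}
Given $M:X\proto Y$, let $T$ be the model whose objects over $a$ are the elements
of $M_a$, with $T(m)(u,u')=\{(h,k):hu'=uk\}$ and componentwise structure. It has
projections $s:T\to X$ and $t:T\to Y$.

The companion $Y(t,1)$ is right-induced. An element of the domain of its map
$\lambda_m$ is represented by $(h,k_1)\in T(m)(u,u')$ and an arrow $k_0$ of $Y_b$
out of $tu'$. Using $(1,k_0):u'\to u'k_0$, we may take $k_0=1$. The fibre over
$k$ is thus represented by the pairs $(h,u')$ with $hu'=uk$. The arrow
$(j,1):ju'\to u'$ of $T_b$ identifies $(h,ju')$ with $(hj,u')$. So this fibre is
a quotient of the fibre over $uk$ of the map $\lambda_m$ of $M$, which is a
singleton. Hence $Y(t,1)$ is pseudonatural.

There is a multicell $(X(1,s),Y(t,1))\To M$ sending $(h,k)$, with middle object
$u$, to $huk$. It induces a map $X(1,s)\odot Y(t,1)\to M$ of left-induced
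modules. By \eqref{eq:formula}, its component at $\id_a$ is the usual isomorphism
recovering the profunctor $M_a$ from its category of elements. It is therefore
invertible at every loose arrow.
\end{proof}

\begin{theorem}[Classification of uniform calculi]\label{thm:classification}
The left-induced, the right-induced and the bi-generated modules form three
pairwise incomparable uniform calculi. Each contains the pseudonatural modules
and is closed under binary products. Let $\MM$ be any uniform calculus.
\begin{enumerate}
\item If $\MM$ contains the pseudonatural modules and is closed under binary
products, then it is contained in one of these three.
\item If $\MM$ contains the conjoints, then all its members are left-induced. In
particular, its members out of $I$ are instances.
\item If $\MM$ contains the conjoints and the pseudonatural modules, then it is
the calculus of left-induced modules, and its members out of $I$ are exactly the
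instances.
\end{enumerate}
\end{theorem}

\begin{proof}
The three classes are defined one loose arrow at a time, so they are stable under
change of theory. They are uniform calculi by Proposition~\ref{prop:composites},
and they are closed under products because $\otimes$ commutes with products. Over
$\Loose$, if all four categories and $M_0,M_1$ are terminal, a module is an
arbitrary cospan of sets $X(\ell)\to M(\ell)\leftarrow Y(\ell)$. So the classes
are incomparable.

(1) Take two members of $\MM$, over any two theories, and a loose arrow of each
theory. Restricting along these arrows gives members $M,N$ over $\Loose$. Then
$M^\sharp$, $N^\sharp$ and $J$ are members, and Lemma~\ref{lem:test} applies. So
if some $\rho_m$ of some member is not surjective, every member is left-induced.
If some $\lambda_m$ of some member is not surjective, every member is
right-induced. Otherwise every member is bi-generated.

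(2) Let $K$ be the model of $\Loose$ with $K_0$ and $K_1$ terminal and with two
heteromorphisms over $\ell$. Choose $\phi:I\to K$ and put $M=K(1,\phi)$. Its map
$\rho_\ell:1\to2$ is not surjective. For any member $N$ over $\Loose$, the module
$M^\sharp$ is the conjoint of $e_1^*\phi\times1$, the module $N^\sharp$ is
$e_2^*N$, and $J$ is a conjoint. By Lemma~\ref{lem:test}, $N$ is left-induced.
Restricting along loose arrows gives the result for every theory.

(3) Combine (2), Lemma~\ref{lem:tabulator}, the uniqueness of weak composites and
Example~\ref{ex:instances}.
\end{proof}

\begin{corollary}[No uniform equipment]
No uniform calculus contains all companions and all conjoints.
\end{corollary}

\begin{proof}
The companion of the morphism $\phi:I\to K$ above is not left-induced.
\end{proof}

The missing companions account for the difference, noted in \cite{CP25}, between
discrete opfibrations of models and levelwise ones. Recall that $\pi:E\to B$ is a
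\define{discrete opfibration} if each heteromorphism out of $\pi e$ has a unique
lift out of $e$.

\begin{proposition}[Discrete opfibrations and companions]
A morphism $\pi:E\to B$ is a discrete opfibration if and only if every functor
$\pi_b$ is one and $B(\pi,1)$ is left-induced.
\end{proposition}

\begin{proof}
Either condition makes every $\pi_b$ a discrete opfibration. Left Kan extension
along $\pi_b$ then sums over fibres, so $\lambda_m$ is the map
\[
\textstyle\sum_{\pi e'=y}E(m)(e,e')\to B(m)(\pi e,y).\qedhere
\]
\end{proof}

\section{The free cocompletion of a model}\label{sec:levelwise}

We now show that the left-induced modules have a Yoneda theory, with no
hypothesis on $\D$. Call a model $A$ \define{levelwise cocomplete} if each
category $A_a$ has small colimits, each functor $f_*$ preserves them, and each
functor $A(m)(-,x)$ sends them to limits.

\begin{construction}[The model of formal colimits]
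Let $X$ be a small model. An object of $\widehat X$ over $a$ is a small diagram
$F$ in $X_a$, and tight arrows act by postcomposition. Put
\[
\widehat X(m)(F,G)=\lim_j\colim_k X(m)(Fj,Gk).
\]
A heteromorphism $s$ is thus a compatible family of classes $s_j=[k,h]$. Set
$(\alpha_*s)_j=[k,\alpha_*h]$, and set $(st)_j=[l,hh']$ when $t_k=[l,h']$. These
are well defined by \eqref{eq:interchange} and the compatibility of $t$. The
axioms of a model hold on representatives. Diagrams with one object give a fully
faithful morphism $\yo:X\to\widehat X$.
\end{construction}

\begin{theorem}[Yoneda theory for every double theory]\label{thm:levelwise}
Let $X$ be a small model of any double theory.
\begin{enumerate}
\item For every model $Y$, the category of left-induced modules $X\proto Y$ is
equivalent to that of lax transformations $Y\to\widehat X$ and modulations.
\item The model $\widehat X$ is levelwise cocomplete. If $A$ is levelwise
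cocomplete, restriction along $\yo$ is an equivalence from the levelwise
cocontinuous lax transformations $\widehat X\to A$ to the lax transformations
$X\to A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $|F|=\colim_jX_a(-,Fj)$. Every presheaf on $X_a$ has this form, and
\begin{equation}\label{eq:hat}
\begin{aligned}
\widehat X(m)(F,G)&\cong\Nat(|F|,X(m)\otimes|G|),\\
\widehat X_{a'}(f_*F,F')&\cong\Nat(|F|,|F'|(f_*-)).
\end{aligned}
\end{equation}

(1) By \eqref{eq:hat}, the data of a lax transformation amount to presheaves
$T_y$ together with natural maps
\[
\xi\mapsto\xi k:\ T_y\to X(m)\otimes T_{y'},\qquad
\xi\mapsto f_*\xi:\ T_y\to T_{f_*y}(f_*-),
\]
for $k\in Y(m)(y,y')$ and tight arrows $f$. Put $M(m)(-,y)=X(m)\otimes T_y$ and
define
\[
h'(h\otimes\xi)=h'h\otimes\xi,\qquad
(h\otimes\xi)k=h(\xi k),\qquad
\alpha_*(h\otimes\xi)=\alpha_*h\otimes g_*\xi,
\]
where $\alpha$ has sides $(f,g)$. The axioms of a lax transformation say that
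$f_*\xi$ is functorial in $f$ and that
\[
\xi1=\xi,\qquad(\xi k)k'=\xi(kk'),\qquad\alpha_*(\xi k)=(f_*\xi)(\alpha_*k).
\]
The module axioms involving the left action hold by construction. The equations
just listed are the remaining axioms at the elements $1\otimes\xi$, and they
extend to all elements by the left action. So $M$ is a left-induced module.
Conversely, a left-induced module has this form with $T_y=M_b(-,y)$, since the
three formulas are forced. A modulation is a family $T_y\to T'_y$ commuting with
both kinds of maps, and such a family is exactly a map of the associated modules.

(2) Each $\widehat X_a$ is equivalent to a presheaf category, so levelwise
cocompleteness follows from \eqref{eq:hat}. Given $\phi:X\to A$, put
$\phi'F=\colim_j\phi Fj$, with injections $i_j$. There are unique elements
$\phi'(s)$ and $\phi'_f(F)$ with
\[
i_j\,\phi'(s)=\phi(h)\,i_k\quad\text{when }s_j=[k,h],\qquad
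f_*(i_j)\,\phi'_f(F)=\phi_f(Fj)\,i_j,
\]
because $A(m)(-,x)$ sends colimits to limits and $f_*$ preserves colimits. Each
axiom for $\phi'$ is an equation between heteromorphisms out of a colimit. After
composition with an injection, it becomes the same axiom for $\phi$. Thus $\phi'$
is a levelwise cocontinuous extension of $\phi$.

Since $F=\colim_j\yo Fj$, any levelwise cocontinuous lax transformation is given
by these formulas, up to isomorphism. A modulation $\mu$ extends uniquely, by
$i_j\,\mu'_F=\mu_{Fj}\,i_j$.
\end{proof}

The model $\widehat I$ is constant at a category equivalent to $\Set$. For $X=I$,
part (1) therefore recovers the description of instances as lax cocones into
$\Set$ given in \cite{CP25}.

\section{Presheaf models for a single theory}\label{sec:fixed}

We now fix $\D$ and ask when all modules are classified, by strict morphisms.

\begin{definition}[Lifts and presheaf models]
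A \define{right lift} of $Q:X\proto Z$ through $M:X\proto Y$ is a module
$M\backslash Q:Y\proto Z$ with a multicell $(M,M\backslash Q)\To Q$ that induces
bijections
\[
\Cell(\vec N;M\backslash Q)\cong\Cell(M,\vec N;Q)
\]
for all nonempty chains $\vec N$. A \define{presheaf model} of a small model $X$
is a model $\PP X$ with a module $E:X\proto\PP X$ such that:
\begin{enumerate}
\item every module $M:X\proto Y$ is isomorphic to $E(1,\phi_M)$ for some morphism
$\phi_M:Y\to\PP X$;
\item for all morphisms $\phi,\psi$ into $\PP X$, the action exhibits
$\PP X(\phi,\psi)$ as $E(1,\phi)\backslash E(1,\psi)$.
\end{enumerate}
The mirror notions are \define{right extensions} $Q/M$ and \define{copresheaf
models}.
\end{definition}

The hom module of $X$ corresponds to a morphism $\yo:X\to\PP X$. Condition (2)
and (F1) give the Yoneda lemma $\PP X(\yo,1)\cong E$, so $\yo$ is fully faithful.

We need Par\'e's representables \cite{Par11}. For $m:a\proto b$, let
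$R_m(p)(f,g)$ be the set of cells $m\To p$ with sides $(f,g)$. The model $R_a$
has the tight arrows out of $a$ as objects and $R_{\id_a}$ as hom module, and
$R_m$ is a module $R_a\proto R_b$. In both, cells act by tight composition and
heteromorphisms by $\odot$. An object $y\in Ya$ corresponds to the morphism
$\bar y:R_a\to Y$ with $f\mapsto f_*y$ and $\epsilon\mapsto\epsilon_*1_y$. For a
path $m_1,\dots,m_r$ with composite $m:a\proto c$, evaluation at the identity
cells gives
\begin{equation}\label{eq:yoneda}
\Cell(R_{m_1},\dots,R_{m_r};Q)\cong Q(m)(1_a,1_c).
\end{equation}
The inverse sends $q$ to
$(\alpha_1,\dots,\alpha_r)\mapsto(\alpha_1\odot\dots\odot\alpha_r)_*q$.

\begin{theorem}[Existence of presheaf models]\label{thm:presheaf}
The following are equivalent for a double theory.
\begin{enumerate}
\item Every small model has a presheaf model.
\item All right lifts exist among small models.
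\item Let $m_1,\dots,m_r$ be a path with composite $m:a\proto c$, and let
$U:X\proto R_a$ and $V:X\proto R_c$ with $X$ small. Then restriction along
$\odot$ is a bijection
\[
\Cell(U,R_m;V)\to\Cell(U,R_{m_1},\dots,R_{m_r};V).
\]
\end{enumerate}
In this case $\PP X$ can be chosen so that $\phi\mapsto E(1,\phi)$ is a bijection
from the morphisms $Y\to\PP X$ to the modules $X\proto Y$.
\end{theorem}

\begin{proof}
Given (1), the lift $M\backslash Q$ is $\PP X(\phi_M,\phi_Q)$. Given (2), both
sides in (3) are $(U\backslash V)(m)(1_a,1_c)$ by \eqref{eq:yoneda}.

Given (3), let the objects of $\PP X$ over $a$ be the modules $U:X\proto R_a$.
Put
\begin{gather*}
f_*U=U(1,\bar f),\qquad \PP X(m)(U,V)=\Cell(U,R_m;V),\\
(\alpha_*\mu)(\xi,\beta)=\mu(\xi,\alpha\cdot\beta),\qquad
1_U(\xi,\epsilon)=\xi\epsilon.
\end{gather*}
By (3), consecutive heteromorphisms $\mu,\nu$ have a unique composite satisfying
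\begin{equation}\label{eq:composition}
(\mu\nu)(\xi,\alpha\odot\beta)=\nu(\mu(\xi,\alpha),\beta).
\end{equation}
Finally, put $E(l)(x,U)=U(l)(x,1_a)$, with right action $\xi\mu=\mu(\xi,1_m)$.
Appendix~\ref{app:presheaf} verifies that this is a presheaf model with the
stated bijection.
\end{proof}

\begin{corollary}[The universal instance]\label{cor:universal}
If $\D$ has presheaf models, there is a model $S$ such that morphisms $Y\to S$
correspond naturally and bijectively to instances of $Y$. In particular,
instances glue along all colimits of simple models. If $\D$ is also cartesian,
then the cartesian modules out of a small cartesian model, and the cartesian
instances, are classified for cartesian $Y$ by simple models.
\end{corollary}

\begin{proof}
Being an instance, or being cartesian, is a condition on the sets $M(l)(x,f_*y)$
for one $y$ at a time. So it holds for $M$ exactly when it holds for every
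$\phi_M(y)=M(1,\bar y)$. Take the full submodel of the presheaf model on the
objects satisfying the condition.
\end{proof}

\subsection{Cocompleteness and composition of modules}

Let $W:Y\proto Z$ be a module with $Y$ small. A \define{colimit} of $\phi:Y\to A$
weighted by $W$ is a morphism $W*\phi:Z\to A$ with a multicell
$W\To A(\phi,W*\phi)$ that exhibits $A(W*\phi,\psi)$ as
$W\backslash A(\phi,\psi)$ for every $\psi$. A model is \define{cocomplete} if it
has all such colimits. The mirror notion is \define{complete}.

\begin{theorem}[Yoneda theory is equivalent to composition]\label{thm:cocompletion}
The following are equivalent for a double theory.
\begin{enumerate}
\item All composites of modules exist among small models.
\item Every small model has a presheaf model and a copresheaf model.
\item Every small model has a cocomplete presheaf model.
\item Every small model embeds fully faithfully in a complete and cocomplete
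model.
\end{enumerate}
In this case $\PP X$ is the free cocompletion of $X$: for cocomplete $A$,
restriction along $\yo$ is an equivalence from the cocontinuous morphisms
$\PP X\to A$ to the morphisms $X\to A$.
\end{theorem}

Here a map $\phi\to\psi$ between morphisms $X\to A$ is a multicell
$X\To A(\phi,\psi)$.

\begin{proof}
(1)$\To$(2). By \eqref{eq:yoneda}, the multicell $(R_m,R_n)\To R_{m\odot n}$ is a
weak composite. Weak composites are unique, so under (1) it is a composite.
Induction on $r$ gives Theorem~\ref{thm:presheaf}(3) and its mirror image.

(2)$\To$(1). Repeated lifts and extensions give a module $Q'$ with
$\Cell(\vec K,\vec N,\vec L;Q)\cong\Cell(\vec N;Q')$, naturally in the nonempty
chain $\vec N$. So the weak composites of (F2) are composites.

(2)$\To$(3) and (4). We first deal with size.
Theorem~\ref{thm:presheaf}(3) passes from $\mathcal U$ to $\mathcal V$. Indeed,
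all the operations involved are finitary, so $(X,U,V)$ is a directed union of
small substructures closed under any two given multicells, and the unique
extensions over these glue. The mirror condition passes too, so composites exist
in $\mathcal V$. Let $M:X\proto Y$ and $W:Y\proto Z$, with $X$ and $Y$ small. By
(F1), each value of $M\odot W$ is a value of some $M\odot W(1,\bar z)$, and is
therefore essentially small.

We may thus form $\phi_{M\odot W}$. For every module $Q$ out of $X$,
\begin{align*}
\Cell(\vec L;\PP X(\phi_{M\odot W},\phi_Q))
&\cong\Cell(M\odot W,\vec L;Q)\\
&\cong\Cell(M,W,\vec L;Q)\cong\Cell(W,\vec L;\PP X(\phi_M,\phi_Q)).
\end{align*}
Hence $W*\phi_M=\phi_{M\odot W}$, and $\PP X$ is cocomplete. Now let
$W:Z\proto Y$ and $Q:X\proto Y$, with $Y$ small. The copresheaf model of $Y$
supplies $Q/W$, and
\[
\Cell(\vec L;\PP X(\phi_M,\phi_{Q/W}))\cong\Cell(M,\vec L,W;Q)
\cong\Cell(\vec L,W;\PP X(\phi_M,\phi_Q)).
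\]
So $\PP X$ is also complete.

(3)$\To$(1). Put $C=E(1,W*\phi_M)$. The defining properties of the colimit and of
$\PP X$ give $\Cell(C,\vec L;Q)\cong\Cell(M,W,\vec L;Q)$. This includes the case
of empty $\vec L$, by (F1). A left context is removed by taking lifts, so $C$ is
a composite.

(4)$\To$(2). By (F3) and (4), any $Q$ has the form $A(i,j)$ with $A$ complete and
cocomplete. Then $M\backslash Q=A(M*i,j)$, and extensions exist by symmetry.
Apply Theorem~\ref{thm:presheaf} and its mirror image.

The last assertion is the usual formal argument \cite{Kou24,AM26}. The
definitions and (F1) give
\[
(W*\phi)\circ\psi\cong W(1,\psi)*\phi,\qquad
W'*(W*\phi)\cong(W\odot W')*\phi.
\]
Given $\phi:X\to A$, put $\phi'=E*\phi$, so that $\phi'\circ\phi_M\cong M*\phi$.
Taking $M=X$ shows that $\phi'$ extends $\phi$, and the formula
$W*\phi_M=\phi_{M\odot W}$ shows that $\phi'$ is cocontinuous. The identity of
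$\PP X$ is $E*\yo$, so every cocontinuous $\psi$ is $E*(\psi\circ\yo)$. Finally,
maps $\phi'\to\psi$ are multicells $E\To A(\phi,\psi)$. Since
$E\cong\PP X(\yo,1)$, these are the maps $\phi\to\psi\circ\yo$ by (F1).
\end{proof}

\subsection{Examples of theories with presheaves}

Theorem~\ref{thm:cocompletion} applies to every theory satisfying Par\'e's
factorization hypothesis, since (1) then holds by \cite{Par13}. By (F1), identity
arrows can be dropped from the paths in Theorem~\ref{thm:presheaf}(3). So it also
applies whenever no two nonidentity loose arrows are composable.

\begin{example}[Theories with conjoints]
Suppose that every tight arrow $f:a\to a'$ of $\D$ has a conjoint $f^*$, with
cells $\eta:\id_a\To f^*$ and $\varepsilon:f^*\To\id_{a'}$ of sides $(f,1)$ and
$(1,f)$, so that $\eta\cdot\varepsilon=\id_f$. Then $\D$ has presheaf models.

Given $\nu:(U,R_{m_1},\dots,R_{m_r})\To V$, put $t(\xi_0)=\nu(\xi_0,1,\dots,1)$
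for $\xi_0$ with target $1_a$. For $\xi\in U(l)(x,f)$, define
\[
\mu(\xi,\gamma)=(1_l\odot\varepsilon\odot\gamma)_*\,t(\xi\eta).
\]
This is left equivariant. If $\delta$ has right side $f$, then
$(\delta_*\xi_0)\eta=(\delta\odot\eta)_*\xi_0$, and the naturality of $\nu$ gives
\[
\mu(\delta_*\xi_0,\gamma)=(\delta\odot\gamma)_*\,t(\xi_0).
\]
Every $\xi$ has the form $\delta_*\xi_0$, since
$\xi=(1_l\odot\varepsilon)_*(\xi\eta)$. The last formula therefore shows that
$\mu$ is natural, balanced and right equivariant, and that it is the unique
extension of $\nu$.
\end{example}

\begin{example}[Presheaves without copresheaves]
In the theory $\GG$, the only path to test is $(m,n)$. Here $R_m=\{1_m\}$,
$R_n=\{1_n\}$ and $R_{m\odot n}=\{1,\gamma\}$. The unique extension of $\nu$ is
given by $\mu(\xi,\gamma)=\gamma_*\nu(\xi,1,1)$. So $\GG$ has presheaf models.
By Lemma~\ref{lem:test} it lacks some composites. Hence some of its presheaf
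models are not cocomplete, and some of its models have no copresheaf model.
\end{example}

\begin{example}[No universal instance]
In the mirror image of $\GG$, the cell $\gamma:m\odot n\To p$ has sides $(f,1_c)$
with $f:a\to a'$. The model $I$ is freely generated by consecutive
heteromorphisms over $m$ and $n$, so it is a pushout of two free models.
Compatible instances of these are diagrams of sets
$H_{a'}\leftarrow H_a\to H_b\to H_c$. An instance of $I$ also has a function
$H_{a'}\to H_c$. None exists if $H_{a'}$ is the only nonempty set. So instances
do not glue, and Corollary~\ref{cor:universal} needs a hypothesis on $\D$.
\end{example}

\section{Initial morphisms of models}\label{sec:initial}

All models are again small. We use the following results of \cite{CP25}.
Instances of $Y$ are equivalent to functors $H:\kappa Y\to\Set$, and also to
discrete opfibrations $\int H\to Y$. Suppose that $Y$ is cartesian, and write
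$(y,y')$ for the object over $a\times a'$ with projections $y$ and $y'$, and
$\bullet$ for the object over the terminal object of $\D$. Then $\int H$ is
cartesian exactly when $H$ sends the cones $y\leftarrow(y,y')\to y'$ to products
and $\bullet$ to a singleton. In either doctrine, a morphism is \define{initial}
if it is left orthogonal to the discrete opfibrations.

A footnote in \cite{CP25} states that these cones need not be products in the
collage. In fact they always are.

\begin{lemma}[The collage is a Lawvere theory]\label{lem:products}
If $Y$ is a cartesian model, then $\bullet$ is terminal in $\kappa Y$ and the
cones $y\leftarrow(y,y')\to y'$ are products. Cartesian instances are thus the
functors $\kappa Y\to\Set$ preserving finite products.
\end{lemma}

\begin{proof}
Write $(h,h')$ for the heteromorphism over $m\times m'$ with projections $h$ and
$h'$. The elements $(h,h')(k,k')$ and $(hk,h'k')$ differ by the action of a
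globular cell, as do $(1_y,1_{y'})$ and $1_{(y,y')}$. Globular cells act
trivially in $\kappa Y$. For fixed $y'$, the assignments
\[
[f]\mapsto[f\times1],\qquad[h]\mapsto[(h,1_{y'})]
\]
therefore preserve composites and identities. They preserve the relation for a
cell $\alpha$ because of the cell $\alpha\times1$. We get a functor in the first
variable, and likewise in the second.

These functors commute. For two tight generators this is clear. For $[f]$ and
$[h']$ it is the relation for the cell $\id_f\times1_{m'}$, and symmetrically.
For $[h]$ and $[h']$ both composites are $[(h,h')]$. So we have a functor
$\kappa Y\times\kappa Y\to\kappa Y$.

The tight diagonals and projections are natural on tight generators. They are
natural on loose generators by the relations for the diagonal and projection
cells. The triangle identities hold already among tight arrows, so our functor is
right adjoint to the diagonal. In the same way, the arrows $[!]:y\to\bullet$ are
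natural, and the one at $\bullet$ is the identity. So $\bullet$ is terminal.
\end{proof}

\begin{theorem}[Characterization of initial morphisms]\label{thm:initial}
In both the simple and the cartesian doctrine, $\phi:X\to Y$ is initial if and
only if the functor $\kappa\phi$ is initial.
\end{theorem}

\begin{proof}
Discrete opfibrations are stable under pullback. So $\phi$ is initial exactly
when, for every instance $H$ of $Y$ in the doctrine, restriction is a bijection
from the sections of $\int H\to Y$ to the lifts of $\phi$. A lift is a choice of
elements of the sets $H(\phi x)$ compatible with tight arrows and
heteromorphisms. The map in question is therefore
\begin{equation}\label{eq:limits}
\lim H\longrightarrow\lim(H\circ\kappa\phi).
\end{equation}
It is the map $\Nat(1,H)\to\Nat(L,H)$, where
\[
L=\colim_{x\in(\kappa X)^{\mathrm{op}}}\kappa Y(\phi x,-),\qquad
L(y)=\pi_0(\kappa\phi\downarrow y).
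\]
In the simple doctrine, this is bijective for all $H$ exactly when $L\cong1$,
that is, when $\kappa\phi$ is initial. In the cartesian doctrine,
$(\kappa X)^{\mathrm{op}}$ has finite coproducts by Lemma~\ref{lem:products}, so
colimits over it commute with finite products of sets \cite[Chapter 2]{ARV11}.
Thus $L$ is itself a cartesian instance, and the same conclusion holds.
\end{proof}

Riehl and Verity define initial functors by an exact square
\cite[Section 5]{RV17}. To state their condition for Par\'e's modules, let
$\top_X:I\proto X$ be the terminal module. We call $\phi:X\to Y$ \define{exactly
initial} if the multicell $(\top_X,Y(\phi,1))\To\top_Y$ is a composite.

\begin{proposition}[Comparison with Riehl and Verity]
Every exactly initial morphism is initial. The converse holds when $Y(\phi,1)$ is
left-induced, but fails for models of $\Loose$. If all loose arrows of $\D$ are
identities, both conditions say that every functor $\phi_a$ is initial.
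\end{proposition}

\begin{proof}
For an instance $H$, we have $\Cell(\top_Y;H)=\lim H$. By (F1), the map
$\Cell(\top_Y;H)\to\Cell(\top_X,Y(\phi,1);H)$ is therefore \eqref{eq:limits}.
This proves the first claim.

If $Y(\phi,1)$ is left-induced, the composite $C=\top_X\odot Y(\phi,1)$ exists
and is an instance, by Proposition~\ref{prop:composites}. Then $\phi$ is initial
exactly when $C\to\top_Y$ is invertible. By \eqref{eq:formula},
$C_a(y)=\pi_0(\phi_a\downarrow y)$. When all loose arrows are identities, every
module is left-induced, and the last claim follows.

Over $\Loose$, take $\phi:R_0\to I$. Its collage is the initial functor
$\{0\}\to\{0\to1\}$. Let $Q:I\proto I$ have one element over $\id_0$, one over
$\ell$, and none over $\id_1$. There is a multicell $(\top_{R_0},I(\phi,1))\To Q$
but no multicell $\top_I\To Q$. So $\phi$ is not exactly initial.
\end{proof}

The last claim covers the theory of a natural transformation, whose initial
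morphisms were left undescribed in \cite{CP25}. For general theories, the
criterion of Theorem~\ref{thm:initial} cannot be replaced by an effective one.

\begin{corollary}[Initiality is undecidable]
No algorithm decides, given a finite double theory and a morphism between finite
models, whether the morphism is initial.
\end{corollary}

\begin{proof}
Let $P$ be a finite connected poset. Let $\D$ have a tight arrow $a\to b$ and a
loose arrow $b\proto a$ whenever $a\le b$, with exactly one cell for each
possible boundary. In $\kappa I$, two of these cells make the loose arrow inverse
to the tight one. Every other cell then imposes the commutativity of a square in
$P$, which already holds. So $\kappa I$ is the fundamental groupoid of $P$.

The lifts of $R_a\to I$ to $\int H$ are the elements of $H(a)$. This morphism is
therefore initial exactly when $\lim H\cong H(a)$ for all $H$, that is, when $P$
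is simply connected. From a finite group presentation one can construct a finite
poset with that fundamental group, and triviality of finitely presented groups is
undecidable \cite{Rab58}.
\end{proof}

\appendix

\section{Verification of the presheaf model}\label{app:presheaf}

We complete the proof of Theorem~\ref{thm:presheaf}, assuming its condition (3).
For a path $m_1,\dots,m_r$ with composite $m$, call a cell out of $m$
\define{split} if it has the form $\alpha_1\odot\dots\odot\alpha_r$ with
$\alpha_i$ out of $m_i$. By (3), two multicells out of $(U,R_m)$ are equal if
they agree on split cells.

\begin{enumerate}
\item ($\PP X$ is a model.) The actions of tight arrows and cells are strictly
functorial, being given by precomposition. We have $f_*1_U=1_{f_*U}$, since both
send $(\xi,\epsilon)$ to $\xi(\id_f\cdot\epsilon)$. The unit laws are the
equations
\[
\mu(\xi\epsilon,\alpha)=\mu(\xi,\epsilon\odot\alpha),\qquad
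\mu(\xi,\alpha)\epsilon=\mu(\xi,\alpha\odot\epsilon),
\]
which hold because $\mu$ is balanced and equivariant. By \eqref{eq:composition},
both bracketings of $\mu\nu\pi$ send $(\xi,\alpha\odot\beta\odot\gamma)$ to
$\pi(\nu(\mu(\xi,\alpha),\beta),\gamma)$, so they are equal. By the interchange
law in $\D$, both $(\alpha\odot\beta)_*(\mu\nu)$ and $(\alpha_*\mu)(\beta_*\nu)$
send $(\xi,\alpha'\odot\beta')$ to
$\nu(\mu(\xi,\alpha\cdot\alpha'),\beta\cdot\beta')$, so they are equal too.

\item ($E$ is a module.) We have $U(l)(x,f)=E(l)(x,f_*U)$. The left action and
the action of cells on $E$ are thus inherited from the modules $U$. The
definitions give
\begin{equation}\label{eq:recover}
\mu(\xi,\alpha)=\xi\,(\alpha_*\mu).
\end{equation}
The right action is unital, commutes with the left action, and is associative by
\eqref{eq:composition}. It satisfies \eqref{eq:interchange} because
\[
(\delta\odot\alpha)_*(\xi\mu)=\mu(\delta_*\xi,\alpha)
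=(\delta_*\xi)(\alpha_*\mu).
\]

\item (Modules are classified.) Given $M:X\proto Y$, put
\[
\phi_M(y)=M(1,\bar y),\qquad\phi_M(k)(\xi,\alpha)=\xi\,(\alpha_*k).
\]
This preserves identities and the actions of tight arrows and cells. It preserves
composites, as one sees on split cells using \eqref{eq:interchange}. By
construction, $E(1,\phi_M)=M$.

Conversely, let $M=E(1,\phi)$. Then
\[
\phi_M(y)(l)(x,f)=\phi(f_*y)(l)(x,1)=\phi(y)(l)(x,f),
\]
compatibly with the left actions and the actions of cells. By
\eqref{eq:recover}, we also have
$\phi_M(k)(\xi,\alpha)=\xi\,(\alpha_*\phi k)=\phi(k)(\xi,\alpha)$. The case
$k=1_y$ shows that the right actions agree. Hence $\phi_M=\phi$.

\item (Homs are lifts.) Let $\theta:(M,N_1,\dots,N_r)\To Q$. We seek a unique
multicell $\theta':(N_1,\dots,N_r)\To\PP X(\phi_M,\phi_Q)$ with
$\xi\,\theta'(\vec v)=\theta(\xi,\vec v)$. Naturality and \eqref{eq:recover}
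force
\[
\theta'(\vec v)(\xi,\alpha_1\odot\dots\odot\alpha_r)
=\theta(\xi,\alpha_{1*}v_1,\dots,\alpha_{r*}v_r).
\]
For fixed $\vec v$, the right side is a multicell in
$(\xi,\alpha_1,\dots,\alpha_r)$. By (3), it defines a unique element
$\theta'(\vec v)$. Taking all $\alpha_i=1$ gives the required equation.

The family $\theta'$ is natural: on split cells this is the interchange law. To
see that it is balanced, compare $\theta'(\dots,v_ih,v_{i+1},\dots)$ and
$\theta'(\dots,v_i,hv_{i+1},\dots)$ on cells split into $r+1$ pieces, one of
which acts on $h$. They agree because $\theta$ is balanced. In the same way, both
$\theta'(hv_1,\dots)$ and $\phi_M(h)\,\theta'(v_1,\dots)$ send
$(\xi,\epsilon\odot\alpha_1\odot\dots\odot\alpha_r)$ to
\[
\theta(\xi\,(\epsilon_*h),\alpha_{1*}v_1,\dots,\alpha_{r*}v_r).
\]
Both $\theta'(\dots,v_rh)$ and $\theta'(\dots,v_r)\,\phi_Q(h)$ send
$(\xi,\alpha_1\odot\dots\odot\alpha_r\odot\epsilon)$ to
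\[
\theta(\xi,\alpha_{1*}v_1,\dots,\alpha_{r*}v_r)\,(\epsilon_*h).
\]
So $\theta'$ is equivariant, and the proof is complete. \qed
\end{enumerate}

\end{document}
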